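\documentclass[leqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sa}{\sigma^{(1)}}
\newcommand{\sbb}{\sigma^{(2)}}

\title{\bf Determining piecewise analytic anisotropic conductivities with unknown Lipschitz interfaces from local boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of an anisotropic conductivity in a body $\Omega\subset\R^n$, $n\geq3$, from the Neumann-to-Dirichlet map on an arbitrary open part $\Sigma$ of the boundary. We prove that a conductivity which is piecewise constant, or just piecewise analytic, on an \textit{unknown} finite partition into Lipschitz domains is determined up to a bi-Lipschitz change of variables fixing $\Sigma$. No curvature or further regularity is required of $\Sigma$ or of the interfaces. It follows that on \textit{every} known Lipschitz partition, piecewise constant conductivities in an explicit open set of full measure are determined exactly. For unknown partitions without invisible interfaces we give a necessary and sufficient condition for exact uniqueness.
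\end{abstract}

\section{Introduction}

This paper is concerned with finding the conductivity of a body made of finitely many anisotropic materials, whose shapes are not known, from electrical measurements on a part of its surface. If the body occupies a domain $\Omega\subset\R^n$ and its conductivity is the symmetric positive definite matrix $\sigma(x)$, the potential satisfies
\begin{equation}\label{eq}
\dv(\sigma\nabla u)=0\qquad\text{in }\Omega.
\end{equation}
The data are the voltages produced on an open set $\Sigma\subset\partial\Omega$ by currents applied on $\Sigma$. They form the local Neumann-to-Dirichlet (N-D) map $\mathcal N^\Sigma_\sigma$.

The problem goes back to Calder\'on \cite{C}. For scalar conductivities and full data, uniqueness was obtained by Kohn and Vogelius \cite{KV2} in the piecewise analytic case and by Sylvester and Uhlmann \cite{SU} in the smooth case. For matrices, Tartar noticed that the data are unaffected by changes of variables fixing the boundary, see \cite{KV1}. The subsequent literature deals with this obstruction in two ways.

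The first is to prove that it is the only one. In the plane this is known for bounded measurable conductivities \cite{ALP}. For $n\ge3$ it was proved for analytic metrics by Lee and Uhlmann \cite{LeU}, Lassas and Uhlmann \cite{LaU}, and Lassas, Taylor and Uhlmann \cite{LTU}; see also \cite{LLS}. A proof for smooth metrics has recently been announced \cite{O1}, as has a counterexample for bounded measurable scalar conductivities in dimension three \cite{O2}. None of these uniqueness theorems for $n\geq3$ allows the conductivity to jump.

The second is to remove the obstruction by structural assumptions. Our starting point is the theorem of Alessandrini, de Hoop and Gaburro \cite{ADG}. It states that $\mathcal N_\sigma^\Sigma$ determines a piecewise constant $\sigma$ if the partition is known and each subdomain is reached from $\Sigma$ through a chain of non-flat $C^{1,\alpha}$ surfaces. Unknown nested layers with non-flat interfaces were treated in \cite{ADGS}. Unknown subanalytic subdomains with curved boundaries were treated, for elasticity, in \cite{CHN}. For flat interfaces, \cite{HFLNV} proves almost sure local uniqueness on certain planar tilings. C\^arstea \cite{Ca} determines piecewise polynomial conductivities on a known partition whose subdomains have sufficiently many accessible flat faces in general position. Each of these results restricts the shape of the interfaces.

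Here we make no such restriction. Theorem \ref{main} states that Tartar's obstruction is the only one for piecewise analytic conductivities on arbitrary unknown Lipschitz partitions. It is thus an anisotropic counterpart of \cite{KV2}, with local data. Two exact uniqueness results for piecewise constant conductivities follow. Theorem \ref{known} contains the theorem of \cite{ADG}, and shows that for generic conductivities no geometric hypothesis is needed at all. Theorem \ref{unknown} characterizes exact uniqueness when the partition is unknown and the interfaces are visible. We do not treat pieces which are merely smooth, nor the question of stability.

We now describe the method. Following the Green's function and Poisson embeddings of \cite{LTU,LLS}, we match a point of one body with a point of the other when corresponding potentials take the same values there. We then enlarge the region where this matching is a change of variables. As in \cite{ADG,Ik}, the data are carried through that region by unique continuation.

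Two new difficulties arise. First, the two partitions may intersect very irregularly. We show that it is enough to cross each interface at one well chosen point. Second, boundary determination on a Lipschitz surface (compare \cite{Br}) gives only the tangential part of the metric associated with $\sigma$. This does not identify the metric when the normal oscillates between two directions. We settle this case by a blow-up, a reduction to the plane, and the reflection argument for Schwarz functions (compare \cite{Sa}). The outcome is that either the two coefficients agree, or the interface is analytic somewhere. In the second case the boundary determination theorem of \cite{LeU} applies.

Section 2 gives the assumptions and the statements. Section 3 collects some elementary lemmas, and Section 4 contains the analysis at a single interface. The theorems are proved in Section 5, which ends with an example of nonuniqueness.

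\section{Main Results}

\subsection{Notation and definitions}

Throughout, $n\ge3$ and $x=(x',x_n)\in\R^{n-1}\times\R$. A \textit{Lipschitz domain} is a bounded connected open set which near each boundary point is, after a rigid motion, the region above a Lipschitz graph. A \textit{cylinder} is a set which after a rigid motion has the form
\[
Q=\{x:\ |x'|<r,\ |x_n-\varphi(x')|<r\},\qquad \varphi\text{ Lipschitz}.
\]
Its \textit{graph} is $\Gamma=\{x\in Q: x_n=\varphi(x')\}$, and its \textit{sides} are $Q^\pm=\{x\in Q:\pm(x_n-\varphi(x'))>0\}$. To \textit{shrink} $Q$ at $p\in\Gamma$ is to replace it by a smaller cylinder centred at $p$ with the same surface.

A \textit{conductivity} is a measurable, symmetric, bounded and uniformly positive definite matrix function. Its metric is
\[
g_\sigma=(\det\sigma)^{\frac1{n-2}}\sigma^{-1},\qquad\text{so that}\qquad \sigma=(\det g_\sigma)^{\frac12}g_\sigma^{-1}.
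\]
The push-forward of $\sigma$ by a bi-Lipschitz map $\Phi$ is
\[
\Phi_*\sigma=\frac{D\Phi\,\sigma\,D\Phi^T}{|\det D\Phi|}\circ\Phi^{-1}.
\]
The identity $\Phi_*\sigma=\tau$ is equivalent to $\Phi^*g_\tau=g_\sigma$ almost everywhere. When it holds, composition with $\Phi$ preserves Dirichlet integrals and weak solutions.

\subsubsection{The Neumann-to-Dirichlet map}

Let $\psi\in H^{-1/2}(\partial\Omega)$ have compact support in $\Sigma$ and satisfy $\langle\psi,1\rangle=0$. Let $u\in H^1(\Omega)$ solve
\[
\int_\Omega\sigma\nabla u\cdot\nabla v=\langle\psi,v\rangle\qquad\text{for all }v\in H^1(\Omega).
\]
Then $\mathcal N^\Sigma_\sigma\psi$ is $u|_\Sigma$, modulo an additive constant. These data are contained in those used in \cite{ADG}.

\subsection{The a-priori assumptions}

We assume that $\Omega$ is a Lipschitz domain and that $\Sigma\subset\partial\Omega$ is open and non-empty.

\begin{definition}
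A \textit{partition} of $\Omega$ is a finite family of disjoint Lipschitz domains $D_1,\dots,D_N$, called \textit{cells}, with $\overline\Omega=\bigcup_j\overline{D_j}$. A conductivity is \textit{piecewise analytic} on this partition if its restriction to each $D_j$ extends real-analytically to a neighbourhood of $\overline{D_j}$. It is \textit{piecewise constant} if it equals a constant matrix $\sigma_j$ in each $D_j$. In that case we write $g_j=g_{\sigma_j}$.
\end{definition}

\begin{theorem}\label{main}
Let $\sa$ and $\sbb$ be piecewise analytic conductivities in $\Omega$, each on its own partition. Then $\mathcal N^\Sigma_{\sa}=\mathcal N^\Sigma_{\sbb}$ if and only if there is a bi-Lipschitz homeomorphism $\Phi$ of $\overline\Omega$ such that
\begin{equation}\label{gauge}
\Phi|_\Sigma=\mathrm{id},\qquad \Phi_*\sa=\sbb.
\end{equation}
\end{theorem}

To state the results on exact uniqueness we need some terminology.

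\begin{definition}
A \textit{portion} is the graph of a cylinder whose sides lie in two different sets among $D_1,\dots,D_N$, $\R^n\setminus\overline\Omega$. It is a \textit{boundary portion} if one side lies in $\R^n\setminus\overline\Omega$, and an \textit{interface portion} otherwise. It is \textit{flat} if it lies in a hyperplane.

Let $\sigma$ be piecewise constant. An interface portion between $D_j$ and $D_k$ is \textit{invisible} if $\sigma_j=\sigma_k$, or if it is flat and $g_j$, $g_k$ agree on the vectors tangent to it. We call $\sigma$, together with its partition, \textit{reduced} if it has no invisible interface portion.
\end{definition}

\begin{theorem}\label{known}
Let $\sa$, $\sbb$ be piecewise constant on the same partition, with $\mathcal N^\Sigma_{\sa}=\mathcal N^\Sigma_{\sbb}$. Then $\sa=\sbb$ under either of the following conditions.
\begin{enumerate}[(a)]
\item $\sa$ is reduced.
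\item The cells can be numbered so that the following holds for every $j$. Among the portions of $\partial D_j$ which lie in $\Sigma$ or separate $D_j$ from an earlier cell, there is a non-flat one, or there are three pairwise non-parallel flat ones.
\end{enumerate}
\end{theorem}

\begin{remark}
The hypotheses of \cite[Theorem 2.1]{ADG} imply (b). Condition (a) places no restriction on the partition, on $\Sigma$ or on $\sbb$. At an invisible portion $g_j-g_k$ has rank at most $2$. Hence (a) holds as soon as $\det(g_j-g_k)\ne0$ for adjacent cells, which defines an open set of full measure. This covers, for instance, flat layers in a box with measurements on a small patch of one face.
\end{remark}

We call a partition \textit{rigid} if the identity is the only bi-Lipschitz homeomorphism of $\overline\Omega$ which fixes $\Sigma$ pointwise and is affine on each cell.

\begin{theorem}\label{unknown}
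Let $\sigma$ be a reduced piecewise constant conductivity. Then $\mathcal N_\sigma^\Sigma$ determines $\sigma$ and its partition, among all reduced piecewise constant conductivities on all partitions, if and only if the partition of $\sigma$ is rigid.
\end{theorem}

By induction on $j$, a partition is rigid if its cells can be numbered so that none of the sets $\overline{D_j}\cap(\Sigma\cup\overline{D_1}\cup\dots\cup\overline{D_{j-1}})$ lies in a hyperplane. In particular, if no interface portion is flat and $\Sigma$ contains a non-flat portion, the partition is rigid. No nesting or subanalyticity is needed.

\section{Partitions and solutions}

We use without comment two facts on weak solutions. They are analytic where the coefficients are analytic. They also satisfy the De Giorgi--Nash--Moser estimates, up to a Lipschitz boundary if the Neumann data vanish there.

In the next lemma, and whenever we say so, the exterior of the domain is counted as a cell.

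\begin{lemma}\label{portion}
Let $O\subset\R^n$ be open and connected. Colour the components of the sets $O\cap D$, where $D$ ranges over the cells and the exterior, with two colours, using both. Then there is a portion with cylinder contained in $O$ whose sides have different colours.
\end{lemma}

\begin{proof}
Since the boundaries are Lipschitz, each point of $O$ has a neighbourhood meeting at most one component of each $O\cap D$. Let $X$ and $Y$ be the unions of the closures in $O$ of the components of each colour. These sets are closed in $O$ and cover it, so $S=X\cap Y\neq\emptyset$.

Choose $p\in S$ lying in the least number of closures $\overline D$, and let $J$ be the family of these $D$. It has at least two members. By minimality, $S\subset\partial D$ near $p$ for each $D\in J$.

Fix $D\in J$ and a small cylinder $Q$ at $p$ whose graph is $\Gamma=\partial D\cap Q$. Each side is connected and misses $S$, so it lies in $X\setminus Y$ or in $Y\setminus X$. The sets $X$, $Y$ are closures of open sets and both contain $p$, so both alternatives occur. Hence $\Gamma\subset S$.

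Thus $\partial D=S$ near $p$ for every $D\in J$. After shrinking $Q$, neither side meets the boundary of any cell, so each side lies in a single cell.
\end{proof}

\begin{lemma}\label{ucp}
Let $\sigma$ be piecewise analytic and let $u$ solve \eqref{eq} in a connected open set $O\subset\Omega$. If $u$ vanishes on a non-empty open subset of $O$, then $u\equiv0$.
\end{lemma}

\begin{proof}
Colour the components of the sets $O\cap D_j$ according to whether $u$ vanishes identically on them. By analyticity the first colour occurs. If both occur, Lemma \ref{portion} gives a cylinder with $u=0$ in $Q^-$, and $u\not\equiv0$ on every open subset of $Q^+$. Near $\Gamma$, the function $u$ then solves the equation whose coefficient is the analytic continuation of $\sigma|_{Q^+}$. So $u$ is analytic across $\Gamma$ and vanishes near it, a contradiction.
\end{proof}

\begin{lemma}\label{reg}
Let $\Phi$ be a locally bi-Lipschitz homeomorphism between connected open sets, with $\Phi_*\gamma_1=\gamma_2$. If $\gamma_1,\gamma_2$ are analytic, then $\Phi$ is an analytic isometry from $g_{\gamma_1}$ to $g_{\gamma_2}$. If they are constant, then $\Phi$ is affine.
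\end{lemma}

\begin{proof}
By the Cauchy--Kovalevskaya theorem there are local analytic coordinates made of solutions for $\gamma_2$. Their compositions with $\Phi$ are weak solutions for $\gamma_1$, hence analytic. So $\Phi$ is analytic. An isometry between constant metrics is affine.
\end{proof}

\begin{lemma}\label{remov}
Let a map be continuous in an open set, and locally $L$-Lipschitz outside a relatively closed subset of locally finite $(n-1)$-dimensional Hausdorff measure. Then it is locally $L$-Lipschitz in the whole set.
\end{lemma}

\begin{proof}
Almost every small translate of a given segment meets the exceptional set in finitely many points. The Lipschitz bound holds along these translates, and passes to the segment by continuity.
\end{proof}

\section{The energy at a Lipschitz interface}

\begin{definition}\label{form}
Let $Q$ be a cylinder and $\gamma$ a conductivity in $Q$. A symmetric bilinear form $e$ on $C_c^\infty(Q)$ is an \textit{energy form} for $\gamma$ if the following holds. For each $f$ there is $v_f\in H^1(Q)$, equal to $f$ in $Q^-$ and solving $\dv(\gamma\nabla v_f)=0$ in $Q^+$, such that
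\begin{gather}
e(f,f')=\int_{Q^+}\gamma\nabla v_f\cdot\nabla f',\label{e1}\\
\int_{Q^+}\gamma\nabla v_f\cdot\nabla v_f\le e(f,f)\le\int_{Q^+}\gamma\nabla(f+\zeta)\cdot\nabla(f+\zeta)\label{e2}
\end{gather}
for all $f'\in C_c^\infty(Q)$ and $\zeta\in C_c^\infty(Q^+)$.
\end{definition}

This property is kept on shrinking $Q$. No condition is imposed on $v_f$ along the rest of $\partial Q^+$.

The model case is the following. Let $G\subset\R^m$, $m\geq 2$, be the region above the graph of a globally Lipschitz function. Set
\[
\mathcal D(G)=\{z\in H^1_{loc}(\R^m):\ \nabla z\in L^2,\ z=0\text{ a.e. outside }G\}.
\]
The complement of $G$ contains a cone. Hence elements of $\mathcal D(G)$ satisfy the Poincar\'e inequality on large balls and dyadic annuli, with scale-invariant constants. By cutting off, translating upwards and mollifying, we see that $C_c^\infty(G)$ is dense in $\mathcal D(G)$ for the norm $\|\nabla z\|_{L^2}$. For a constant conductivity $s$ put
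\[
E(s,G;f)=\min_{z\in\mathcal D(G)}\int_G s\nabla(f+z)\cdot\nabla(f+z).
\]
The polarization of $E$ is an energy form for $s$ in any cylinder along $\partial G$.

\begin{lemma}\label{blow}
Let $e$ be an energy form for a continuous $\gamma$. Let $p_k\in\Gamma$, $p_k\to p\in\Gamma$ and $r_k\to0$. Assume that
\[
\varphi_k(x')=r_k^{-1}\big(\varphi(p_k'+r_kx')-\varphi(p_k')\big)\longrightarrow\varphi_\infty(x')
\]
locally uniformly, and let $G=\{x_n>\varphi_\infty(x')\}$. For $f\in C_c^\infty(\R^n)$ put $f_k(x)=f((x-p_k)/r_k)$. Then
\[
r_k^{2-n}e(f_k,f_k)\longrightarrow E(\gamma(p),G;f).
\]
\end{lemma}

\begin{proof}
Any $\zeta\in C_c^\infty(G)$ is supported in $\{x_n>\varphi_k\}$ for large $k$. The upper bound in \eqref{e2}, applied to the rescaled $\zeta$, and the density of $C_c^\infty(G)$ give $\limsup\le E$.

For the lower bound let $z_k(x)=v_{f_k}(p_k+r_kx)-f(x)$. These functions are defined on sets exhausting $\R^n$ and vanish below the graph of $\varphi_k$. By \eqref{e2} their gradients are bounded in $L^2$. By the Poincar\'e inequality, every subsequence has a further subsequence converging weakly in $H^1_{loc}$ to some $z\in\mathcal D(G)$. Lower semicontinuity on compact subsets of $G$, together with the lower bound in \eqref{e2}, gives $\liminf\geq E$.
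\end{proof}

\begin{lemma}\label{model}
Let $G=\{x_n>\varphi(x')\}\subset\R^n$ with $\varphi$ Lipschitz, and let $s_1\neq s_2$ be constant conductivities. Suppose that $E(s_1,G;f)=E(s_2,G;f)$ for all $f\in C_c^\infty(\R^n)$. Then $\partial G$ is a hyperplane, and the quadratic form $h=g_{s_1}-g_{s_2}$ vanishes on the vectors tangent to it.
\end{lemma}

\begin{proof}
\textit{Step 1: half spaces.} This computation is equivalent to \cite[Lemma 3.2]{ADG}. Let $G=\{x_n>0\}$, and write $s=\left(\begin{smallmatrix}A&b\\ b^T&c\end{smallmatrix}\right)$ and $B=cA-bb^T$. A Fourier transform in $x'$ gives
\[
E(s,G;f)=(2\pi)^{1-n}\int_{\R^{n-1}}(B\xi\cdot\xi)^{\frac12}\,\big|\widehat{f(\cdot,0)}(\xi)\big|^2\,d\xi .
\]
So $E$ determines $B$. The tangential block of $s^{-1}$ is $cB^{-1}$, and $\det B=c^{n-2}\det s$. Hence the tangential block of $g_s$ is $(\det B)^{1/(n-2)}B^{-1}$. This proves the lemma when $\partial G$ is a hyperplane.

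\textit{Step 2: reduction to the plane.} Assume from now on that $\partial G$ is not a hyperplane. We apply Lemma \ref{blow} at the points where $\varphi$ is differentiable. By Step 1, $h$ vanishes on almost every tangent plane of $\partial G$.

A linear form whose kernel is such a plane divides the nonzero quadratic polynomial $h$. Since $\partial G$ is not a hyperplane, $h=\ell_1\ell_2$ with independent linear forms $\ell_1,\ell_2$. Almost every tangent plane is $\ker\ell_1$ or $\ker\ell_2$. Consequently $G$ is invariant under translations by $Z=\ker\ell_1\cap\ker\ell_2$.

As a bilinear form, $h$ satisfies $h(v,w)=0$ for all $v\in Z$ and $w\in\R^n$. Therefore $Z$ has the same orthogonal complement $P$ for $g_{s_1}$ and for $g_{s_2}$. We pass to linear coordinates $(y,y'')\in P\times Z=\R^2\times\R^{n-2}$ and push the conductivities forward. Both $s_i$ become block diagonal, and $G=G'\times\R^{n-2}$. Here $G'$ is the region above a planar Lipschitz graph, which is not a line and is almost everywhere tangent to $\ker\ell_1$ or $\ker\ell_2$.

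Let $\hat s_i$ be the $2\times2$ block of $s_i$. It is a positive multiple of $(g_{s_i}|_P)^{-1}$. Since $h|_P$ is indefinite, $\hat s_1$ and $\hat s_2$ are not proportional.

For $f\in C_c^\infty(\R^2)$ and $\eta\in C_c^\infty(\R^{n-2})$ with $\|\eta\|_{L^2}=1$, we have
\[
\lim_{\varepsilon\to0}\varepsilon^{n-2}E\big(s_i,G;f(y)\eta(\varepsilon y'')\big)=E(\hat s_i,G';f).
\]
The upper bound follows from the competitors $(f+\zeta)(y)\eta(\varepsilon y'')$ with $\zeta\in C_c^\infty(G')$. The lower bound follows by discarding the $y''$ derivatives and minimizing on each slice. Hence
\begin{equation}\label{plane}
E(\hat s_1,G';f)=E(\hat s_2,G';f).
\end{equation}
We extend $E$ to complex $f$ by adding the energies of the real and imaginary parts. By continuity, \eqref{plane} holds for all limits of test functions in the norm $\|\nabla f\|_{L^2}$.

\textit{Step 3: the planar problem.} Let $d_i=(\det\hat s_i)^{1/2}$, and assume by symmetry that $d_1\le d_2$. Choose real-linear maps $z_i:\R^2\to\mathbb C$ of Jacobian $1$ which transform $\hat s_i$ into $d_iI$. Then $z_1=\alpha z_2+\beta\bar z_2$, with $\beta\ne0$ because the $\hat s_i$ are not proportional. If $v$ is complex valued and $Jv$ is its Jacobian determinant, then
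\begin{equation}\label{jac}
\hat s_i\nabla v\cdot\nabla\bar v=d_i\left(4\left|\frac{\partial v}{\partial\bar z_i}\right|^2+2Jv\right).
\end{equation}

Fix $c\notin z_1(\overline{G'})$ and let $f=1/(z_1-c)$, cut off near its pole. This function is admissible in \eqref{plane}. The number $I_0=\int_{G'}J(f+z)$ does not depend on $z\in\mathcal D(G')$, since $J$ is a null Lagrangian and $C_c^\infty(G')$ is dense. Taking $z=0$ shows that $I_0>0$. Let $v$ be the minimizer for $E(\hat s_2,G';f)$. By \eqref{plane} and \eqref{jac},
\[
2d_2I_0+4d_2\int_{G'}\left|\frac{\partial v}{\partial\bar z_2}\right|^2=E(\hat s_1,G';f)\le2d_1I_0 .
\]
So $v$ is a holomorphic function of $z_2$ in $G'$. Points of a Lipschitz boundary are regular for the Dirichlet problem, so $v$ is continuous up to $\partial G'$, where it equals $1/(z_1-c)$.

We now identify the plane with $\mathbb C$ through $z_2$. The function
\[
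S=\beta^{-1}\big(v^{-1}+c-\alpha z_2\big)
\]
is holomorphic in $G'$ near $\partial G'$. It is continuous up to $\partial G'$, and there $S=\bar z_2$.

Let $\kappa$ map the upper half plane conformally onto $G'$. By Carath\'eodory's theorem it extends to a homeomorphism of the closures, and we may assume $\kappa(\R)=\partial G'$. The formula $\kappa(\bar w)=\overline{S(\kappa(w))}$ extends $\kappa$ continuously, hence holomorphically, across $\R$.

Off the discrete zero set of $\kappa'$, the boundary is therefore a regular analytic arc, and its tangent is annihilated by $\ell_1\ell_2$. So the product of the real-analytic functions $\ell_1(\kappa'(t))$ and $\ell_2(\kappa'(t))$ vanishes on $\R$. One of them vanishes identically. Thus $\partial G'$ is a line, a contradiction.
\end{proof}

We shall use the following theorem of Lee and Uhlmann \cite[Section 1]{LeU}. \textit{Let $\gamma$ be smooth on the closure of a smooth bounded domain in $\R^n$, $n\geq3$. Its Dirichlet-to-Neumann map is a pseudodifferential operator. The full symbol near a boundary point determines the Taylor series of $g_\gamma$ at that point in boundary normal coordinates.}

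\begin{proposition}\label{local}
Let $\gamma_1,\gamma_2$ be analytic conductivities in a cylinder $Q$ which have a common energy form $e$. Then there are $q\in\Gamma$ and an analytic diffeomorphism $\Theta$ between neighbourhoods of $q$ which fixes $\Gamma$ pointwise, preserves its sides, and satisfies $\Theta_*\gamma_1=\gamma_2$.
\end{proposition}

\begin{proof}
If $\gamma_1\equiv\gamma_2$ we take the identity. So let $h=g_{\gamma_1}-g_{\gamma_2}\not\equiv0$. Lemmas \ref{blow} and \ref{model} give the following.
\begin{quote}
$(\ast)$\quad If $p\in\Gamma$ and $h(p)\neq0$, then every limit $\varphi_\infty$ as in Lemma \ref{blow} is linear, and $h(p)$ vanishes on its graph.
\end{quote}

\textit{Step 1: $\Gamma$ is an analytic hypersurface near one of its points.} Suppose not. We first note that an analytic function $b\not\equiv0$ in $Q$ cannot vanish on an open piece of $\Gamma$. Otherwise, take a derivative of $b$ of least order which does not vanish identically on that piece. Then some derivative of one order less vanishes on the piece and has nonzero gradient at one of its points. Near that point $\Gamma$ lies in an analytic hypersurface, and coincides with it by invariance of domain.

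We may therefore shrink $Q$ at a point where $h\ne0$. After a small rotation of the axes and a further shrinking, $\Gamma$ is still a Lipschitz graph and $h_{nn}\ne0$ in $Q$. Applying $(\ast)$ where $\varphi$ is differentiable, we obtain
\begin{equation}\label{quad}
h_{jj}+2h_{jn}\,\partial_j\varphi+h_{nn}(\partial_j\varphi)^2=0\qquad\text{a.e. on }\Gamma,\quad j<n.
\end{equation}
Shrinking $Q$ at a suitable point $q$, we may assume that each discriminant $h_{jn}^2-h_{jj}h_{nn}$ vanishes either identically or nowhere in $Q$. In the second case it is positive, because \eqref{quad} has real solutions. In both cases the roots $R_j^\pm(x)$ of \eqref{quad} are analytic in $Q$.

Suppose that for some $j$ the roots are distinct, and that $\partial_j\varphi$ equals each of them on a set of positive measure in every neighbourhood of $q'$. Slide a small ball from a density point of one set to a density point of the other. This gives balls with centres $p_k'\to q'$ and radii $r_k\to0$, in which each root is taken on exactly half of the measure. Along a subsequence $\varphi_k\to\varphi_\infty$, and the mean of $\partial_j\varphi_\infty$ over the unit ball is $\frac12(R_j^+(q)+R_j^-(q))$. But by $(\ast)$, $\partial_j\varphi_\infty$ is a constant equal to one of the two roots. This is impossible.

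Hence $\nabla\varphi(x')=R(x',\varphi(x'))$ almost everywhere near $q'$, with $R$ analytic. In particular $\varphi$ is $C^1$ there. For small $\xi$, the function $y(t)=\varphi(q'+t\xi)$ solves
\[
\dot y=\xi\cdot R(q'+t\xi,y),\qquad y(0)=\varphi(q').
\]
By analytic dependence on parameters, $y(1)$ is analytic in $\xi$. So $\varphi$ is analytic near $q'$, contrary to our assumption.

\textit{Step 2: construction of $\Theta$.} Let $\Gamma$ be analytic near $q$. Choose a small smooth domain $O\subset Q^+$ whose boundary coincides with $\Gamma$ near $q$. Let $\Lambda_i$ be the Dirichlet-to-Neumann map of $\gamma_i$ in $O$.

Let $f,f'$ be test functions on $\Gamma$ supported in a small fixed neighbourhood of $q$. We extend them to test functions in $Q$ supported near $q$, with $H^1$ norms controlled by the $H^{1/2}$ norms. Let $v_i$ be the function $v_f$ of Definition \ref{form} for $\gamma_i$, and let $w_i$ solve the equation in $O$ with boundary values $f$. By \eqref{e1},
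\[
e(f,f')=\langle\Lambda_if,f'\rangle+\int_\Gamma\big(\gamma_i\nabla(v_i-w_i)\cdot\nu\big)f'\,dS ,
\]
where $\nu$ is the outer normal to $O$.

The solution $v_i-w_i$ vanishes on $\Gamma$ near $q$. By \eqref{e2}, its norm in $H^1(O)$ is at most $C\|f\|_{H^{1/2}}$. By boundary regularity, every $C^k$ norm of its conormal derivative near $q$ is at most $C_k\|f\|_{H^{1/2}}$. Thus $\Lambda_1-\Lambda_2$, localized near $q$, maps $H^{1/2}$ continuously into $C^\infty$. So the two full symbols agree there.

Let $X_i(x,t)=\exp^{g_{\gamma_i}}_x(t\nu_i(x))$ for $x\in\Gamma$, where $\nu_i$ is the $g_{\gamma_i}$-unit normal pointing into $Q^+$. These maps are analytic diffeomorphisms near $(q,0)$. By the theorem of Lee and Uhlmann, the analytic metrics $X_1^*g_{\gamma_1}$ and $X_2^*g_{\gamma_2}$ have the same Taylor series at $(q,0)$. Hence they coincide nearby, and we take $\Theta=X_2\circ X_1^{-1}$.
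\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
If \eqref{gauge} holds, a change of variables in the weak formulation shows that the local N-D maps agree. We prove the converse.

\medskip\noindent\textit{Step 1: interior sources.} As in \cite{ADG}, we enlarge the domain. Near a point of $\Sigma$, taken as the origin, write $\Omega=\{x_n>\varphi(x')\}$. Choose $K$ larger than the Lipschitz constant of $\varphi$ and $\delta>0$ small, and set
\[
D_0=\{x\text{ near }0:\ K|x'|-\delta<x_n<\varphi(x')\},\qquad M=(\overline\Omega\cup\overline{D_0})^\circ .
\]
These are Lipschitz domains, and $\partial D_0\cap\partial\Omega$ is a compact subset of $\Sigma$. We add $D_0$ to both partitions and put $\sigma^{(i)}=I$ there. We write
\[
a_i(u,v)=\int_M\sigma^{(i)}\nabla u\cdot\nabla v.
\]

Fix a ball $\omega\Subset D_0$ and a point $x_*\in\omega$. Let $\mathcal F$ be the space of $F\in C_c^\infty(\omega)$ with zero mean. For $F\in\mathcal F$ let $u_i^F\in H^1(M)\cap C(\overline M)$ be defined by
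\[
a_i(u_i^F,v)=\int_MFv\quad\text{for all }v\in H^1(M),\qquad u_i^F(x_*)=0.
\]

The Neumann datum of $u_1^F|_\Omega$ is supported in $\partial D_0\cap\partial\Omega$. By hypothesis there is a solution for $\sbb$ in $\Omega$ with the same Neumann datum and the same trace on $\Sigma$. Gluing it to $u_1^F|_{D_0}$ gives $u_2^F$. Therefore
\begin{equation}\label{start}
u_1^F=u_2^F\quad\text{on }D_0\cup\Sigma,\qquad F\in\mathcal F.
\end{equation}

\begin{claim}\label{sep}
For $i=1,2$, the functions $u_i^F$ separate the points of $\overline M$. At any point of a cell other than $D_0$, some $n$ of them form a system of analytic local coordinates.
\end{claim}

\noindent\textit{Proof of the claim.} We use the standard duality proof of Runge approximation. Let $C\subset\overline M$ be compact, with $M\setminus C$ connected and containing a ball $\omega'\subset\omega$. Let $v\in H^1(M)$ satisfy $a_i(v,w)=0$ for all $w\in H^1(M)$ vanishing outside $C$. We show that $v$ is a limit in $L^2(C)$ of functions $u_i^F+\text{const}$, with $F$ supported in $\omega'$.

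Let $m\in L^2(C)$ be orthogonal to all these functions, and let $w$ solve the Neumann problem with source $m$. Then $\int Fw=\int mu_i^F=0$ for all such $F$. So $w$ is constant in $\omega'$, and we may take this constant to be zero. By Lemma \ref{ucp}, $w=0$ in $M\setminus C$. Hence $\int mv=a_i(w,v)=0$, which proves the approximation property.

Given two distinct points of $\overline M$, let $C$ be the union of two small disjoint closed neighbourhoods of them in $\overline M$. We use balls at interior points and half cylinders at boundary points. Take $v=1$ near one neighbourhood and $v=0$ near the other. The local boundedness estimate turns $L^2$ convergence into convergence at the two points. This gives the first assertion.

For the second, let $C$ be a small ball in the cell. Let $v$ be a local solution with prescribed gradient at its centre, cut off outside a neighbourhood of $C$. Interior estimates give convergence of the gradients at the centre. \hfill$\Box$

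\medskip\noindent\textit{Step 2: matching points.} For $x,y\in\overline M$ we write
\[
x\sim y\qquad\text{if}\qquad u_1^F(x)=u_2^F(y)\ \text{ for all }F\in\mathcal F.
\]
This relation is closed. By Claim \ref{sep}, each $x$ is related to at most one $y$, and each $y$ to at most one $x$. So it is the graph of a homeomorphism $\Phi$ between two compact subsets of $\overline M$. By \eqref{start}, $\Phi=\mathrm{id}$ on $D_0\cup\Sigma$.

Consider the points of $M$ having a neighbourhood on which $\Phi$ is defined, is bi-Lipschitz, and satisfies $\Phi_*\sa=\sbb$. They form an open set. Let $W$ be its component containing $D_0$, and let $W'=\Phi(W)$. By invariance of domain $W'$ is an open subset of $M$. It is the set obtained in the same way after exchanging the two conductivities, so each claim below also holds with the roles exchanged.

On $W$ the map $\Phi$ is an isometry almost everywhere. Hence $\Phi$ and $\Phi^{-1}$ are locally $L$-Lipschitz on $W$ and $W'$, with $L$ depending only on $n$ and the ellipticity bounds. Note also that $\Phi$ is defined on $\overline W$.

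\begin{claim}\label{cross}
Let $\Gamma$ be a portion of the first partition of $M$, with $Q^-\subset W$. If $\Gamma$ is an interface portion, then $\Gamma\cap W\neq\emptyset$. If it is a boundary portion, then $\Phi(\Gamma)\cap\partial M\neq\emptyset$.
\end{claim}

\noindent\textit{Proof of the claim.} In this proof the exterior of $M$ counts as a cell.

\textit{(i) Choice of a point.} Choose $p\in\Gamma$ so that $\Phi(p)$ lies in the closures of as few cells of the second partition as possible. If there is only one such cell, $\Phi(p)$ is interior to it. Otherwise, by minimality, $\Phi$ maps a neighbourhood of $p$ in $\Gamma$ into the boundary of each of them. These boundaries are topological $(n-1)$-manifolds, so invariance of domain applies. In both cases we obtain the following.
\begin{quote}
$(\ast\ast)$\quad For each neighbourhood $\Gamma'$ of $p$ in $\Gamma$, all points near $\Phi(p)$ on boundaries of cells of the second partition belong to $\Phi(\Gamma')$.
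\end{quote}
Since $\Phi$ is injective, after shrinking $Q$ at $p$ the connected set $\Phi(Q^-)$ meets no such boundary. It therefore lies in one cell. By Lemma \ref{reg}, $\Phi|_{Q^-}$ is an analytic isometry between two metrics which extend analytically near $p$ and near $\Phi(p)$.

For $x\in Q^-$ close to $p$, use these extended metrics to define
\[
T=\exp_{\Phi(x)}\circ\,D\Phi(x)\circ\exp_x^{-1}.
\]
This is an analytic diffeomorphism on a neighbourhood of $p$ which can be taken independent of $x$, and it agrees with $\Phi$ near $x$. We shrink $Q$ so that $\overline Q$ lies in that neighbourhood, and take $x$ in the new $Q^-$. By analytic continuation, $T=\Phi$ on $Q^-\cup\Gamma$. By $(\ast\ast)$ and the injectivity of $T$, after one more shrinking $T(Q^+)$ also lies in one cell, which may be the exterior.

\textit{(ii) Equality of energies.} Put $U=Q^-$. On $H^1(U)/\R$ consider the Hilbert norms
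\begin{align*}
\|f\|_1^2&=\min\{a_1(v,v):\ v\in H^1(M),\ v=f\text{ in }U\},\\
\|f\|_2^2&=\min\{a_2(v,v):\ v\in H^1(M),\ v\circ T=f\text{ in }U\}.
\end{align*}
Both are equivalent to the usual norm, because $U$ and $T(U)$ are extension domains. We show that they are equal.

Let $m_1\in C_c^\infty(U)$ have zero mean. Define $m_2\in C_c^\infty(T(U))$ by $\int m_2v=\int m_1\,(v\circ T)$. Let $w_i$ solve the Neumann problem for $\sigma^{(i)}$ in $M$ with source $m_i$. For $F\in\mathcal F$,
\[
\int Fw_1=\int m_1u_1^F=\int m_1\,(u_2^F\circ\Phi)=\int m_2u_2^F=\int Fw_2 .
\]
So $w_1-w_2\circ\Phi$ is constant in $\omega$. It solves the homogeneous equation for $\sa$ in the connected set $W$. By Lemma \ref{ucp} it is constant in $W$, and hence $\int m_1w_1=\int m_2w_2$.

Now
\[
\int m_iw_i=\sup_{v\in H^1(M)}\Big(2\int m_iv-a_i(v,v)\Big)
\]
is the squared norm of the functional $m_1$ in the dual of $\|\cdot\|_i$. Such functionals are dense in the dual space, since they separate the elements of $H^1(U)/\R$. So the dual norms agree, and therefore so do the norms.

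The contributions of $U$ and of $T(U)$ to the two minima are equal, because $T_*\sa=\sbb$ in $T(U)$. Subtracting them, we find for $f\in C_c^\infty(Q)$ that
\begin{equation}\label{ext}
\min_{v=f\text{ in }U}\int_{M\setminus U}\sa\nabla v\cdot\nabla v=\min_{v\circ T=f\text{ in }U}\int_{M\setminus T(U)}\sbb\nabla v\cdot\nabla v .
\end{equation}

\textit{(iii) Conclusion.} If $Q^+$ is exterior to $M$, the left side of \eqref{ext} is zero, as we see by taking $v=f$. If $Q^+\subset M$, the left side is positive whenever $f$ is not constant on $\Gamma$. The same holds for $T(Q^+)$ and the right side. Thus $Q^+$ is exterior if and only if $T(Q^+)$ is. This proves the assertion on boundary portions.

For an interface portion, $Q$ and $T(Q)$ therefore both lie in $M$. After shrinking $Q$, let $\gamma_1$ and $\gamma_2$ be the analytic continuations to $Q$ of $\sa|_{Q^+}$ and of $\big((T^{-1})_*\sbb\big)|_{Q^+}$. The polarization of \eqref{ext} is an energy form for both. The functions $v_f$ are the minimizer on the left, and the minimizer on the right composed with $T$.

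Let $q$ and $\Theta$ be given by Proposition \ref{local}. Near $q$, define $\widetilde\Phi=T$ on $Q^-\cup\Gamma$ and $\widetilde\Phi=T\circ\Theta$ on $Q^+$. This map is bi-Lipschitz near $q$, and $\widetilde\Phi_*\sa=\sbb$.

The point $q$ is not in $D_0$. Neither is $T(q)=\Phi(q)$, because points of $D_0$ are related only to themselves. So $u_1^F-u_2^F\circ\widetilde\Phi$ solves the homogeneous equation near $q$. It vanishes on $Q^-$, hence near $q$ by Lemma \ref{ucp}. Thus $\widetilde\Phi=\Phi$ near $q$, and $q\in W$. \hfill$\Box$

\begin{claim}\label{cell}
A cell $A$ of the first partition which meets $W$ is contained in $W$.
\end{claim}

\noindent\textit{Proof of the claim.} We may assume $A\ne D_0$. Since $A$ is connected, it suffices to prove that every $x_0\in A\cap\overline W$ belongs to $W$. Let $y_0=\Phi(x_0)$. Then $y_0\in\overline{W'}\setminus D_0$.

By Claim \ref{sep} we can choose $F_1,\dots,F_n$ so that $X_1=(u_1^{F_j})_j$ is an analytic chart on a neighbourhood $V\subset A$ of $x_0$. Put $X_2=(u_2^{F_j})_j$. Let $O$ be a small ball centred at $y_0$ if $y_0\in M$, and a small cylinder for $\partial M$ at $y_0$ otherwise. By continuity we can arrange that
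\[
O\cap\overline\omega=\emptyset,\qquad X_2(O\cap\overline M)\subset X_1(V),\qquad \Phi^{-1}(O\cap W')\subset V.
\]
The map
\[
\Psi=X_1^{-1}\circ X_2:\ O\cap\overline M\longrightarrow V
\]
is continuous. It is analytic in each cell $B$ of the second partition, and it equals $\Phi^{-1}$ on $O\cap W'$.

Let $C$ be a component of $O\cap B$ which meets $W'$. The identities
\[
u_2^F=u_1^F\circ\Psi,\qquad \Psi^*g_{\sa}=g_{\sbb}
\]
hold on the open set $C\cap W'$. By analyticity they hold on $C$. Hence $C\subset W'$.

So each such component is either contained in $W'$ or disjoint from it, and the first case occurs. If the second also occurred, Lemma \ref{portion} applied to $O\cap M$ would give an interface portion between the two kinds. By Claim \ref{cross} this portion would meet the open set $W'$. Then both of its sides would meet $W'$, which is absurd. Thus all the components lie in $W'$. By continuity, $\Psi(y)\sim y$ for every $y\in O\cap\overline M$.

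Suppose that $y_0\in\partial M$. Lemma \ref{portion} then gives a boundary portion in $O$, and its inner side lies in $W'$. It is mapped by $\Phi^{-1}=\Psi$ into $V\subset M$, contrary to Claim \ref{cross}.

Hence $O\subset M$, and $\Psi=\Phi^{-1}$ is a homeomorphism of $O$ onto a neighbourhood of $x_0$. Let $Y$ be the part of $O$ covered by the boundaries of the cells of the second partition. We have shown that $O\setminus Y\subset W'$. By Lemma \ref{remov}, $\Psi$ is Lipschitz. So $\Psi(Y)$ has finite $(n-1)$-dimensional measure, and Lemma \ref{remov} shows that $\Phi$ is Lipschitz near $x_0$. The identity $\Phi_*\sa=\sbb$ holds there outside a null set. Therefore $x_0\in W$. \hfill$\Box$

\medskip\noindent\textit{Step 3: conclusion.} By Claim \ref{cell}, each cell of the first partition is contained in $W$ or disjoint from it. If both cases occurred, Lemma \ref{portion} with $O=M$ would give an interface portion contradicting Claim \ref{cross}. Since $D_0\subset W$, all these cells lie in $W$. In the same way, all cells of the second partition lie in $W'$.

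Thus the compact domain and range of $\Phi$ are dense in $\overline M$, and $\Phi$ is a homeomorphism of $\overline M$. By Lemma \ref{remov}, $\Phi$ and $\Phi^{-1}$ are locally $L$-Lipschitz in $M$. In a Lipschitz domain the inner distance is comparable to the Euclidean one, so both maps are Lipschitz on $\overline M$. Finally, $\Phi$ is the identity on $D_0\cup\Sigma$. It therefore restricts to a homeomorphism of $\overline\Omega$ satisfying \eqref{gauge}.
\end{proof}

We turn to piecewise constant conductivities.

\begin{lemma}\label{cells}
Let $\sa,\sbb$ be piecewise constant and satisfy \eqref{gauge}, and let $\sa$ be reduced. Then, for each cell $B$ of the second partition, $\Phi^{-1}(B)$ lies in one cell of the first, and $\Phi^{-1}$ is affine on $B$.
\end{lemma}

\begin{proof}
Suppose that the connected open set $\Phi^{-1}(B)$ meets two cells. By Lemma \ref{portion} it contains the cylinder of an interface portion $\Gamma$, say between $D_j$ and $D_k$. By Lemma \ref{reg}, $\Phi$ is given on the two sides by affine maps $T_j$ and $T_k$. They agree on $\Gamma$, and they pull the metric of $B$ back to $g_j$ and $g_k$.

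If $T_j=T_k$, then $g_j=g_k$. Otherwise $\Gamma$ lies in the hyperplane $\{T_j=T_k\}$, and $g_j,g_k$ agree on its tangent vectors. In both cases $\Gamma$ is invisible, a contradiction. So $\Phi^{-1}(B)$ lies in one cell, and Lemma \ref{reg} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{known}]
Let $\Phi$ be given by Theorem \ref{main}. We prove, one cell at a time, that $\Phi=\mathrm{id}$.

Let $\Gamma$ be a portion of $\partial D_j$ which lies in $\Sigma$, or which separates $D_j$ from a cell where $\Phi=\mathrm{id}$ is already known. Then $\Phi$ fixes $\Gamma$ pointwise. Being injective, it maps the points of $D_j$ near any point of $\Gamma$ to the same side of $\Gamma$, and so into $D_j$. By Lemma \ref{reg}, it is given there by an affine map $T$. This map fixes a piece of $\Gamma$, preserves its sides, and satisfies $T^*g_j^{(2)}=g_j^{(1)}$.

(a) By Lemma \ref{cells}, $\Phi^{-1}(D_k)\subset D_{\pi(k)}$ for some map $\pi$. The union of the sets $\Phi^{-1}(D_k)$ is dense, so $\pi$ is onto and hence a permutation. It follows that $\Phi$ maps each cell affinely onto a cell.

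As long as some cell remains to be treated, Lemma \ref{portion} provides a portion $\Gamma$ as above. For the first cell we apply that lemma to a small ball centred on $\Sigma$, and afterwards to $\Omega$. We then have $\Phi=T$ on $D_j$ and $T(D_j)=D_j$.

The map $T$ fixes a hyperplane, so $Tx=x+(\mu\cdot x-c)b$ for some $\mu\neq0$, $c\in\R$ and $b\in\R^n$. It preserves sides and the volume of $D_j$, so $\det DT=1+\mu\cdot b=1$. Therefore $T^kx=x+k(\mu\cdot x-c)b$ for all $k\geq1$. Since $D_j$ is bounded, $b=0$.

(b) We treat the cells in the given order. A non-flat portion is connected, so it has a point near which it lies in no hyperplane. At that point $T=\mathrm{id}$.

If instead there are three pairwise non-parallel flat portions, the quadratic form $g_j^{(1)}-g_j^{(2)}$ has three non-proportional linear factors, so it is zero. Then $T$ is an isometry of $g_j^{(1)}$ which fixes a hyperplane and preserves its sides. Again $T=\mathrm{id}$.

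In both cases the interior of $\{x\in D_j:\Phi(x)=x\}$ is not empty. It is also closed in $D_j$: near any of its limit points in $D_j$, the map $\Phi$ takes values in $D_j$ and is therefore affine. Hence $\Phi=\mathrm{id}$ in $D_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unknown}]
Suppose that the partition of $\sigma$ is rigid, and let another reduced conductivity have the same local N-D map. We apply Lemma \ref{cells} to the map $\Phi$ of Theorem \ref{main} and to its inverse. It follows that $\Phi$ maps the cells of one partition affinely onto those of the other. By rigidity, $\Phi=\mathrm{id}$.

Conversely, let $\Phi\neq\mathrm{id}$ be a bi-Lipschitz homeomorphism of $\overline\Omega$ which fixes $\Sigma$ and equals an affine map $T_j$ on each $D_j$. Then $\Phi_*\sigma$ is piecewise constant on the partition $\{\Phi(D_j)\}$, and it has the same local N-D map as $\sigma$. It differs from $\sigma$, since otherwise the proof of Theorem \ref{known}(a) would give $\Phi=\mathrm{id}$.

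It remains to check that $\Phi_*\sigma$ is reduced. Suppose that it has an invisible portion between $\Phi(D_j)$ and $\Phi(D_k)$. The preimage contains an interface portion $\Gamma$ between $D_j$ and $D_k$. If $T_j=T_k$, then $\Gamma$ is invisible for $\sigma$, because invisibility is invariant under affine maps. If $T_j\ne T_k$, then $\Gamma$ lies in the hyperplane $\{T_j=T_k\}$. The two transformed metrics agree along the image of this hyperplane, so $g_j$ and $g_k$ agree along it, and $\Gamma$ is again invisible. Both cases contradict the assumption on $\sigma$.
\end{proof}

\begin{ex}
The following piecewise affine form of Tartar's construction shows that some hypothesis is needed in Theorem \ref{known}, even with full data. Let $\Omega$ be a polyhedron, triangulated by finitely many simplices, with at least one interior vertex. Move that vertex slightly, keep the others fixed, and extend affinely to each simplex. This gives a bi-Lipschitz homeomorphism $\Phi\ne\mathrm{id}$ of $\overline\Omega$ which fixes $\partial\Omega$.

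The conductivities
\[
\sa=(\Phi^{-1})_*I,\qquad\sbb=I
\]
are constant on each simplex and have the same N-D map on $\partial\Omega$. They are different: otherwise $\Phi$ would be affine by Lemma \ref{reg}, and hence the identity. The example also shows that the map in Theorem \ref{main} cannot in general be taken of class $C^1$.

This partition is not rigid. A reduced conductivity on it is therefore determined when the mesh is known, by Theorem \ref{known}, and is not determined when the mesh is unknown, by Theorem \ref{unknown}.
\end{ex}

\end{document}
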